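\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\capa}{Cap}

\title[Positive density of hyperbolic DLA]{A short proof that diffusion-limited
aggregation on the hyperbolic plane has positive upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffusion-limited aggregation, hyperbolic plane, Green function,
supermartingale}

\begin{document}

\begin{abstract}
Eldan proved that diffusion-limited aggregation on the hyperbolic plane almost
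surely produces a cluster of positive upper density. We derive this theorem,
with an explicit constant, from Green's identity and a single nonnegative
supermartingale.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{diffusion-limited aggregation} (DLA), a model due to Witten and Sander
\cite{WS}, a cluster grows one particle at a time, and the place where the next
particle attaches is sampled from harmonic measure. In Euclidean space the
limiting cluster is expected to have density zero, but rigorous results are
scarce. Kesten \cite{K87,K90} bounded the growth of the radius on
$\mathbb{Z}^d$, and Benjamini and Yadin \cite{BY} carried his method over to
many other graphs, including nonamenable ones. Recently, Dembo and Junge
\cite{DJ} showed that the edge boundary of the lattice cluster grows linearly
in the number of particles.

This note concerns the model on the hyperbolic plane $\HH$ constructed by Eldan
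\cite{E}. Its particles are discs of radius $1$, the first of which is centered
at a point $p_0$. Each later disc is tangent to the cluster, and its possible
positions are weighted by the chance that a Brownian motion started next to
them escapes to infinity (see Section~\ref{sec:prelim}). Let $A_\infty$ be the
set of all the centers. Writing $B_H(p,R)$ for a closed hyperbolic ball, put
\[
 N(R)=\#\bigl(A_\infty\cap B_H(p_0,R)\bigr),\qquad
 V(R)=\operatorname{Vol}_H\bigl(B_H(p_0,R)\bigr).
\]
If $N(R)\ge cV(R)$ along a sequence of radii tending to infinity, then
$A_\infty$ has \emph{upper density} at least $c$ in the sense of \cite{E}.
The main result of that paper, \cite[Theorem~1.1]{E}, states that the upper
density almost surely exceeds a universal positive constant. We prove it in the
following slightly stronger form.

\begin{theorem}\label{thm:main}
Almost surely,
\begin{equation}\label{eq:main}
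 \liminf_{m\to\infty}\ \frac1m\sum_{k=1}^m\frac{N(k)}{V(k)}
 \ \ge\ \frac{1}{200\pi e}.
\end{equation}
In particular, $A_\infty$ almost surely has upper density greater than
$1/2000$.
\end{theorem}

\begin{remark}
The proof in \cite{E} shows that each distant ball of a large fixed radius is
likely to be hit. It does so by following the ratio of the width of the cluster
to its height in the half-plane model, which requires lower bounds on the
harmonic measure of particular pieces of the cluster. We need no such bounds.
The hitting estimate for a prescribed ball \cite[Lemma~5.1]{E} is neither used
nor recovered here.
\end{remark}

Here is the idea. Give a particle at distance $r$ from $p_0$ two weights,
$e^{-r}$ and $e^{r}$. The first is comparable to the Green function with pole
at $p_0$, whose integral against the unnormalized growth measure is the same
for every cluster. Hence the sum of the first weights gains, on average, at
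least a constant multiple of $1/\capa$ per step, where $\capa$ is the total
mass of the growth measure. Each particle carries a bounded amount of this
mass, so the \emph{logarithm} of the sum of the second weights gains, on
average, at most a constant multiple of $1/\capa$. This logarithm dominates the
radius. Comparing the two rates, we find that when the cluster has radius $m$,
the sum of the weights $e^{-r}$ is at least of order $m$. Since $V(r)$ is of
order $e^r$, this is the content of \eqref{eq:main}.

The ingredients have precedents. The Green function identity is the classical
fact that the equilibrium potential of a set is constant on that set; Dembo and
Junge \cite[Section~2.1]{DJ} use a related cancellation to build martingales
for lattice DLA. The bound on the mass carried by one particle appears in
\cite{E}, and controlling the radius through such a bound goes back to Kesten.
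The closest Euclidean result is also Kesten's \cite{K90}, which we quote from
\cite[Section~1.3]{DJ}: on $\mathbb{Z}^d$, the ball of radius $R$ almost surely
contains at least $c_dR^{d-1}$ particles for arbitrarily large $R$.
Theorem~\ref{thm:main} may be read as a bound of the same surface order, in a
space where the surface and volume of large balls are comparable.

After defining the model in Section~\ref{sec:prelim}, we estimate the two
weights in Section~\ref{sec:geom} and combine them into one supermartingale in
Section~\ref{sec:mart}. The theorem follows in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Poincar\'e disc model}
We identify $\HH$ with the unit disc $\DD$, carrying the metric
$2|dz|/(1-|z|^2)$, so that $p_0=0$. Hyperbolic balls are then Euclidean discs,
and
\begin{equation}\label{eq:vol}
 V(R)=2\pi(\cosh R-1)\le\pi e^R .
\end{equation}
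Let $r(z)$ be the hyperbolic distance from $p_0$ to $z$, and let
$g(z)=\log(1/|z|)$ be the Green function with pole at $p_0$. Since
$|z|=\tanh(r(z)/2)$, we have $g=2\operatorname{artanh}(e^{-r})$. The
inequalities $t\le\operatorname{artanh}t\le t/(1-t^2)$ for $0\le t<1$ give
\begin{equation}\label{eq:g}
 2e^{-r(z)}\le g(z)\le 3e^{-r(z)}\qquad\text{whenever } r(z)\ge2 .
\end{equation}

\subsection{The harmonic measure}
For a finite nonempty set $A\subset\DD$, let
\[
 \BB(A)=\bigcup_{a\in A}B_H(a,2),\qquad \Omega_A=\DD\setminus\BB(A).
\]
A point of $\partial\BB(A)$ is a \emph{corner} if it lies on more than one of
the circles $\partial B_H(a,2)$. There are finitely many corners.

Let $u_A(z)$ be the probability that hyperbolic Brownian motion started at $z$
never meets $\BB(A)$. By conformal invariance, this is the probability that
planar Brownian motion reaches $\partial\DD$ before $\BB(A)$. Every boundary
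point of $\Omega_A$ is touched by an exterior disc, so the probabilistic
solution of the Dirichlet problem \cite[Chapter~3]{MP} and Schwarz reflection
in circular arcs give the following standard fact.

\begin{fact}\label{fact:u}
The function $u_A$ is harmonic in $\Omega_A$, vanishes on $\BB(A)$, and extends
continuously to $\overline{\DD}$ with value $1$ on $\partial\DD$. Its
restriction to $\Omega_A$ is smooth up to the boundary, except possibly at the
corners.
\end{fact}

Define a nonnegative measure on $\partial\BB(A)$ by
\begin{equation}\label{eq:M}
 d\MM_A=\partial_{\mathbf n}u_A\,d\ell ,
\end{equation}
where $\ell$ is length and $\mathbf n$ is the unit normal pointing out of
$\BB(A)$. The density at $x$ is the limit of $\eps^{-1}$ times the probability
of escape from the point at distance $\eps$ from $x$ along the normal. Thus
$\MM_A$ is the measure denoted by $\MM_{\BB(A)}$ in \cite{E}. A conformal
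change of metric scales the two factors in \eqref{eq:M} by reciprocal amounts,
so we may compute $\MM_A$ in either the hyperbolic or the Euclidean metric.

\subsection{Construction of the DLA}
Write $\capa(A)$ for the total mass of $\MM_A$. For $A$ containing $p_0$ it is
positive and finite, as Lemma~\ref{lem:weights} will confirm. Start with
$A_0=\{p_0\}$. Given $\FF_n=\sigma(A_0,\dots,A_n)$, sample $X_n$ from
$\MM_{A_n}/\capa(A_n)$ and put $A_{n+1}=A_n\cup\{X_n\}$. Finally, let
\[
 A_\infty=\bigcup_{n\ge0}A_n,\qquad \rho_n=\max_{a\in A_n}r(a).
\]
The point $X_n$ is at hyperbolic distance exactly $2$ from $A_n$, and a ball
holds only finitely many points with mutual distances at least $2$. Therefore
\begin{equation}\label{eq:basic}
 r(X_n)\ge2,\qquad \rho_{n+1}\le\rho_n+2,\qquad \rho_n\to\infty .
\end{equation}

\section{Geometric lemmas}\label{sec:geom}

In this section $A$ is any finite subset of $\DD$ containing $p_0$.

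\begin{lemma}\label{lem:green}
We have $\displaystyle\int g\,d\MM_A=2\pi$.
\end{lemma}

In probabilistic terms, $(2\pi)^{-1}g\,d\MM_A$ is the law of the point at which
a Brownian motion from $p_0$ leaves $\BB(A)$ for the last time. We give a direct
proof, in which only the corners need any care.

\begin{proof}
Lengths, distances and derivatives in this proof are Euclidean. We first check
that $\nabla u_A$ is bounded near $\BB(A)$. Let $\gamma$ be the value of $g$ on
$\partial B_H(p_0,2)$. The function $u_{\{p_0\}}=\max(1-g/\gamma,0)$ is
Lipschitz on $\overline{\DD}$. So is every $u_{\{a\}}$, which is its
composition with a M\"obius automorphism of $\DD$. Avoiding a larger set is
harder, so
\begin{equation}\label{eq:mono}
 0\le u_A\le u_{\{a\}}\qquad\text{for all } a\in A .
\end{equation}
Hence $u_A(z)\le L\delta(z)$, where $\delta(z)$ is the distance from $z$ to
$\BB(A)$ and $L$ depends only on $A$. If $z\in\Omega_A$ is closer to $\BB(A)$
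than to $\partial\DD$, then $u_A$ is nonnegative and harmonic in the open disc
of radius $\delta(z)$ about $z$. Harnack's inequality now gives
$|\nabla u_A(z)|\le 2u_A(z)/\delta(z)\le2L$.

Remove from $\Omega_A$ the closed discs of a small radius $\eps$ about the
corners, and call the remaining set $U$. Both $u_A$ and $g$ are harmonic in $U$
and smooth up to its boundary, since the pole of $g$ is interior to $\BB(A)$.
With $\nu$ the outer normal of $U$, Green's identity reads
\[
 \int_{\partial U}\bigl(u_A\,\partial_\nu g-g\,\partial_\nu u_A\bigr)\,d\ell=0 .
\]
On $\partial\DD$ we have $u_A=1$, $g=0$ and $\partial_\nu g=-1$, so this circle
contributes $-2\pi$. The arcs of radius $\eps$ contribute $O(\eps)$, by the
gradient bound. On the rest of $\partial U$ we have $u_A=0$ and
$\nu=-\mathbf n$, so its contribution is the integral of $g\,d\MM_A$ outside
the removed discs. Let $\eps\to0$ and use monotone convergence.
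\end{proof}

The next lemma contains everything that we need to know about the growth
measure. Define
\[
 S(A)=\sum_{a\in A}e^{r(a)} .
\]

\begin{lemma}\label{lem:weights}
We have
\[
 \int e^{-r}\,d\MM_A\ge2
 \qquad\text{and}\qquad
 \int e^{r}\,d\MM_A\le200\,S(A).
\]
\end{lemma}

\begin{proof}
Since $r\ge2$ on $\partial\BB(A)$, Lemma~\ref{lem:green} and \eqref{eq:g} show
that the first integral is at least $2\pi/3>2$.

For the second, let $x\in\partial\BB(A)$ be a point other than a corner, and
let $a\in A$ be the center of the circle on which it lies. Both $u_A$ and
$u_{\{a\}}$ vanish at $x$, so \eqref{eq:mono} gives
$\partial_{\mathbf n}u_A(x)\le\partial_{\mathbf n}u_{\{a\}}(x)$. Thus
$\MM_A\le\sum_{a\in A}\MM_{\{a\}}$. By invariance under isometries, every
$\MM_{\{a\}}$ has the same mass as $\MM_{\{p_0\}}$. By Lemma~\ref{lem:green}
and \eqref{eq:g}, this mass is at most $2\pi/(2e^{-2})=\pi e^2$. Finally,
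$r\le r(a)+2$ on the support of $\MM_{\{a\}}$, and so
\[
 \int e^{r}\,d\MM_A\le\sum_{a\in A}\pi e^2\,e^{r(a)+2}
 =\pi e^4S(A)\le200\,S(A).\qedhere
\]
\end{proof}

\section{The supermartingale}\label{sec:mart}

We now show that the radius of the cluster cannot grow unless the sum of the
weights $e^{-r}$ grows with it.

\begin{proposition}\label{prop:sum}
There is an almost surely finite random variable $Z$ such that
\[
 \sum_{i=0}^{n-1}e^{-r(X_i)}\ \ge\ \frac{\rho_n}{200}-Z
 \qquad\text{for all } n\ge0 .
\]
\end{proposition}

The two bounds of Lemma~\ref{lem:weights} enter the proof with opposite signs
and the same denominator $\capa(A_n)$. This is why the capacity never has to be
estimated.

\begin{proof}
Consider the positive adapted process
\[
 W_n=S(A_n)^{1/100}\prod_{i=0}^{n-1}\bigl(1-e^{-r(X_i)}\bigr),\qquad W_0=1 .
\]
For $s\ge0$ and $0\le t\le1$ we have
$(1+s)^{1/100}(1-t)\le(1+s/100)(1-t)\le1+s/100-t$. Therefore
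\[
 \frac{W_{n+1}}{W_n}
 =\Bigl(1+\frac{e^{r(X_n)}}{S(A_n)}\Bigr)^{1/100}\bigl(1-e^{-r(X_n)}\bigr)
 \le1+\frac{e^{r(X_n)}}{100\,S(A_n)}-e^{-r(X_n)} .
\]
Taking conditional expectations and applying Lemma~\ref{lem:weights}, we get
\[
 \EE\Bigl[\frac{W_{n+1}}{W_n}\,\Big|\,\FF_n\Bigr]
 \le1+\frac{2}{\capa(A_n)}-\frac{2}{\capa(A_n)}=1 .
\]
So $(W_n)$ is a nonnegative supermartingale. It converges almost surely to a
finite limit, and hence $Z=\frac12\log\sup_nW_n$ is almost surely finite.

Now $S(A_n)\ge e^{\rho_n}$. Also, $\log(1-t)\ge-2t$ for $0\le t\le1/2$, which
applies to $t=e^{-r(X_i)}$ by \eqref{eq:basic}. It follows that
\[
 2Z\ge\log W_n\ge\frac{\rho_n}{100}-2\sum_{i=0}^{n-1}e^{-r(X_i)} .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to sort the particles by their distance from $p_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an integer $m\ge1$, let $n$ be the last index with $\rho_n\le m$. By
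\eqref{eq:basic}, this index exists and $\rho_n>m-2$. The points
$X_0,\dots,X_{n-1}$ are distinct elements of $A_\infty$, and each lies in one
of the annuli $\{k-1<r\le k\}$ with $1\le k\le m$. The $k$th annulus contains
at most $N(k)$ of them, and on it $e^{-r}\le e^{1-k}\le\pi e/V(k)$ by
\eqref{eq:vol}. Proposition~\ref{prop:sum} therefore gives
\[
 \pi e\sum_{k=1}^m\frac{N(k)}{V(k)}
 \ \ge\ \sum_{i=0}^{n-1}e^{-r(X_i)}
 \ \ge\ \frac{m-2}{200}-Z .
\]
Dividing by $\pi e\,m$ and letting $m\to\infty$ proves \eqref{eq:main}.
In particular, almost surely,
\[
 \limsup_{k\to\infty}\frac{N(k)}{V(k)}\ge\frac1{200\pi e}>\frac1{2000}.\qedhere
\]
\end{proof}

\end{document}
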